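\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathsf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tex}{T_{\rm ext}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A criterion for the epidemic threshold\\ on stationary evolving networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on sparse evolving networks in which each node follows its own copy of an arbitrary stationary process. This process prescribes the strength of the node, the times at which it replaces all its connections, and the rate at which single connections are refreshed. We make no Markov or mixing assumption, and require only a finite mean degree. We prove that such a network has a positive epidemic threshold if and only if an explicit integral along the trajectory of one node is finite. The second moment condition of mean-field theory, the exponential moment condition for static networks and the critical power-law exponent four for vertex updating are all instances of this formula. It also shows that bursty updating can remove the threshold for every power law, and that every number larger than two is the critical exponent of some network with transient hubs.
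\end{abstract}

\section{Introduction}

Whether a weakly transmissible infection can become endemic depends on the network of contacts in the population. The usual test case is the contact process, or SIS model, in which an infected node transmits along each of its edges at rate $\lambda$ and becomes susceptible again at rate one. A network has an \emph{epidemic threshold} if, for small $\lambda$, the infection fails to survive for a time exponential in the number of nodes. The mean-field theory of Pastor-Satorras and Vespignani~\cite{PV} predicts a threshold when the degrees have a finite second moment, that is, for power-law exponents $\tau>3$. On static networks this is wrong: power laws leave no threshold~\cite{BBCS,CD}. Huang and Durrett~\cite{HD} and Bhamidi, Nam, Nguyen and Sly~\cite{BNNS} showed that the correct condition for the configuration model is an exponential moment.

No comparable characterisation has been available for networks that change over time. Jacob and M\"orters~\cite{JM} discovered that a threshold appears for $\tau>4$ when every node resamples its connections at a constant rate. Together with Linker they went on to find the critical exponents for degree-dependent vertex updating~\cite{JLM1,JLM3} and edge updating~\cite{JLM2}. These papers also treat other connection kernels and compute metastable exponents, which we do not attempt. Each of them concerns one family of Markovian rules, with nodes whose strength is fixed forever. In observed contact networks, activity is bursty and its level varies over time~\cite{Holme}. The physics literature has threshold formulas that allow for such features~\cite{MVMB,VFPC}, but they come from mean-field closures. These neglect the reinfection of a hub by its neighbours, which is the reason why mean-field theory fails.

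In this paper we decide the existence of a threshold for \emph{all} stationary dynamics in which nodes evolve independently and connection probabilities are products of weights. Of the three modelling assumptions of~\cite{JM} we keep one, that the network does not react to the infection. We drop the other two, that both evolve on the same time scale and that the strength of a node is constant. The answer is a version of the second moment condition in which the square of the weight is replaced by its temporal correlation, integrated over the time for which a node can hold the infection.

Our survival proof builds on the indirect spreading strategy of~\cite{JM,JLM1,JLM2}. The main new difficulty is in the extinction proof, because edges may live so long that the network is static on some time scales and averaged on others. From~\cite{BNNS} we take the idea of delaying the recovery of a vertex until its descendants are healthy, which on a static tree gives a product formula. We make it work in a changing environment by stopping the clock of an edge while that edge is in use. This restores reversibility, in the manner of product-form queueing networks~\cite{Kelly}.

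\section{Statement of the result}

An \emph{itinerary} is a triple $\omega=(\U,W,V)$. Here $\U\subset\R$ is a locally finite set of \emph{updates}, which cuts the time axis into \emph{epochs}. The \emph{weight} $(W_t)$ and the \emph{refresh rate} $(V_t)$ are nonnegative right-continuous functions, constant on each epoch. We fix any law on itineraries that is invariant under time shifts and satisfies
$$0<m:=\E[W_0]<\infty.$$
By stationarity, almost surely either $\U$ is empty or all epochs are bounded.

The vertices $x=1,\dots,N$ receive independent itineraries $(\U^x,W^x,V^x)$ with this law. A pair $\{x,y\}$ is \emph{refreshed} at all times in $\U^x\cup\U^y$, and in addition at rate $V^x_t+V^y_t$. Between consecutive refresh times it forms an edge with probability
$$\min\{W^xW^y/N,\,1\},$$
independently of everything else. At any fixed time we thus see a Chung--Lu graph. The model of~\cite{JM} has $V=0$, Poisson updates and a Pareto weight that is constant in time, except that the weights there are quantiles instead of an independent sample. We call the network \emph{non-static} if, with positive probability, $W_0>0$ and either $\U\ne\emptyset$ or $V_0>0$.

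On this network we run the contact process with infection rate $\lambda$, starting with all vertices infected. Let $\Tex$ be its extinction time and $I_N(t)$ the expected proportion of infected vertices at time $t$. Let $\lambda_c$ be the infimum of those $\lambda$ for which $\P(\Tex>e^{cN})\to1$ for some $c>0$. Following~\cite{JM}, events indexed by time hold \emph{exponentially long} if, for some $c>0$ and all large $N$, they hold simultaneously up to time $e^{cN}$ with probability at least $1-e^{-cN}$.

For $t$ in the epoch with endpoints $u<u'$, put
$$A_t=\min\Big\{t-u,\frac1{1+V_t}\Big\},\qquad B_t=\min\Big\{u'-t,\frac1{1+V_t}\Big\}.$$
For $\eps>0$ define the \emph{hazard} by $h_\eps(t)=\exp(-\eps W_tA_tB_t)$ and $H_\eps(s,t)=\int_s^th_\eps(u)\,du$, and let
\begin{equation}\label{R}
R(\eps)=\E\Big[W_0\int_0^\infty W_t\,e^{-H_\eps(0,t)}\,dt\Big].
\end{equation}

\begin{theorem}\label{main}\
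\begin{enumerate}
\item[(a)] Suppose that the network is non-static and $R(\eps)=\infty$ for all $\eps>0$. Then for every $\lambda>0$ there is $\rho>0$ such that at least $\rho N$ vertices are infected exponentially long.
\item[(b)] Suppose that $R(\eps)<\infty$ for some $\eps>0$. Then, for all sufficiently small $\lambda>0$,
$$\lim_{t\to\infty}\limsup_{N\to\infty}I_N(t)=0\qquad\text{and}\qquad\frac1N\log^+\Tex\to0\quad\text{in probability}.$$
\end{enumerate}
In particular, a non-static network has $\lambda_c>0$ if and only if $R(\eps)<\infty$ for some $\eps>0$.
\end{theorem}

In all of the following examples the snapshots of the network have the same law.

\begin{corollary}\label{cor}
Let $W_0\ge1$ and $\P(W_0>w)\asymp w^{1-\tau}$ with $\tau>2$. In (i)--(iii) let the weight be constant in time, and let $\kappa>0$ and $\eta\in\R$.
\begin{enumerate}
\item[(i)] {\rm Vertex updating.} If $V=0$ and updates are Poisson with rate $\kappa W^\eta$, then $\lambda_c>0$ if and only if $\tau>4-\eta$ for $\eta\le0$, $\tau>4-2\eta$ for $0\le\eta\le\frac12$, and $\tau>3$ for $\eta\ge\frac12$.
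\item[(ii)] {\rm Edge updating.} If $\U=\emptyset$ and $V=\kappa W^\eta$, then $\lambda_c>0$ if and only if $\eta\ge\frac12$ and $\tau>3$.
\item[(iii)] {\rm Bursty updating.} Let $V=0$ and let $\U$ be a stationary renewal process, independent of $W$, whose gaps have tail $t^{-\alpha}$ for $t\ge1$, where $\alpha>1$. Then $\lambda_c>0$ if and only if $\tau>4$ and $\alpha\ge2$.
\item[(iv)] {\rm Transient hubs.} Let $V=0$, let successive epochs have independent weights, and let an epoch of weight $w$ have length $w^\theta$, where $\theta\ge-1$. Then $\lambda_c>0$ if and only if $\tau>3+\theta$.
\end{enumerate}
\end{corollary}

Items (i) and (ii) recover the phase boundaries found for the factor kernel in~\cite{JM,JLM1,JLM2,JLM3}. In the threshold phases of those models, the cited papers bound the extinction time by a power of $N$, which is stronger than our bound in (b). In the generality of Theorem~\ref{main} such a bound is false.

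\begin{proposition}\label{sync}
There is a non-static network with $R(\eps)<\infty$ for all $\eps>0$ such that $\P(\Tex>N^p)\to1$ for every $\lambda>0$ and every $p>0$.
\end{proposition}

\begin{remark}
{\rm Part (b) includes static networks. Part (a) has to exclude them, because a static network need not have a giant component. It does allow all but an arbitrarily small proportion of the vertices to be static.}
\end{remark}

\section{Comparison with earlier models}

\subsection*{Heuristic for the criterion}
Suppose that an infected vertex recovers at time $t$. Its current edges have been useful for a time of order $A_t$ and will remain useful for a time of order $B_t$. So about $\lambda^2W_tA_tB_t$ neighbours have received the infection from it and will hand it back. The recovery is final if there is no such neighbour, which has probability roughly $h_\eps(t)$ with $\eps\asymp\lambda^2$. Hence $e^{-H_\eps(0,t)}$ approximates the probability that the vertex holds the infection until time $t$. In~\eqref{R}, the factor $W_t$ measures the rate at which it then transmits, and $W_0$ measures its chance of being infected in the first place.

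For constant weights and very fast updating, $h_\eps\approx1$ and $R\approx\E[W^2]$, as in~\cite{PV}. Without vertex updates,
\begin{equation}\label{noupdate}
R(\eps)=\E\big[W^2\exp\big(\eps W/(1+V)^2\big)\big].
\end{equation}
For $V=0$ this gives the exponential moment condition of~\cite{HD,BNNS}.

\subsection*{Proof of Corollary~\ref{cor}}
Item (ii) follows from~\eqref{noupdate}. In (i) and (iii) we have $R=\E[W^2T(W)]$, where $T(w)$ is the mean of $\int_0^\infty e^{-H_\eps(0,t)}dt$ at weight $w$. Let $L$ be the length of a typical epoch and $\hat H$ its total hazard. Direct integration gives
$$\hat H\asymp\min\Big\{L,\frac1{w\min\{L,1\}}\Big\}+Le^{-\eps w}.$$
The epoch containing time zero contributes $T_0\asymp\E\min\{L^*,e^{\eps w}\}$ to $T$, where $L^*$ is the time of the next update. Jensen's inequality and a geometric series give
$$\max\Big\{T_0,\frac{\E L}{\E\hat H}\Big\}\le T(w)\le T_0+\frac{\E L}{\E[1-e^{-\hat H}]}.$$
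In (i), therefore, $T(w)$ has order $w^{1-\eta}$ if $\eta<0$, order $w^{1-2\eta}/\log w$ if $0\le\eta<\frac12$, and order one otherwise. In (iii), $T(w)\asymp w+T_0$ and $\P(L^*>t)\asymp t^{1-\alpha}$. So $T(w)$ has order $w$ if $\alpha\ge2$ and grows exponentially if $\alpha<2$.

In (iv) the hazard of an epoch is bounded, so the first epoch contributes a term of order $\E[W_0^{2+\theta}]$ to $R$. The later epochs contribute a convergent geometric series, because weight times length has finite mean for a typical epoch. \qed

\subsection*{An equivalent form of the criterion}
Fix $\eps$, write $H=H_\eps$, and let
$$Q(r)=\E\Big[W_0\int_0^\infty W_t\one\{H(0,t)\le r\}\,dt\Big],\qquad
\mathcal Q_T(r)=\iint_{0<s<t<T}W_sW_t\one\{H(s,t)\le r\}\,ds\,dt.$$
By stationarity, $\E\mathcal Q_T(r)/T$ increases to $Q(r)$ as $T\to\infty$. If $I_1,I_2,\dots\subset[0,T]$ are disjoint intervals, each of hazard at most $r$, then
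\begin{equation}\label{squares}
\sum_i\Big(\int_{I_i}W_t\,dt\Big)^2\le2\mathcal Q_T(r).
\end{equation}

\begin{lemma}\label{doubling}
For every $r>0$, $R(\eps)$ is finite if and only if $Q(r)$ is finite.
\end{lemma}

\begin{proof}
Cut $[0,T]$ into consecutive intervals of hazard $r$, the last possibly of smaller hazard, and let $M_i$ be the integral of $W$ over the $i$th of them. Then
$$\mathcal Q_T(kr)\le\sum_{0\le j-i\le k}M_iM_j\le(k+1)\sum_iM_i^2\le2(k+1)\mathcal Q_T(r).$$
Hence $Q(kr)\le2(k+1)Q(r)$. Now use $e^{-r}Q(r)\le R(\eps)\le\sum_{k\ge1}e^{-(k-1)r}Q(kr)$.
\end{proof}

\section{Graphical representation}

Given the itineraries, we construct the model from the following independent objects.
\begin{enumerate}
\item[(1)] For each pair $\{x,y\}$, a Poisson process of intensity $V^x_t+V^y_t$. Together with $\U^x\cup\U^y$ it gives the refresh times.
\item[(2)] For each period between refresh times of a pair, a Bernoulli variable that decides whether the two vertices are joined during this period.
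\item[(3)] For each vertex, a Poisson process of \emph{recoveries} with intensity one.
\item[(4)] For each ordered pair, a Poisson process of \emph{arrows} with intensity $\lambda$.
\end{enumerate}
An infection path moves forward in time, avoids recoveries, and may jump along an arrow when the two vertices are joined. A vertex is infected at time $t$ if such a path reaches it from the initial infection. The process is monotone in $\lambda$ and in the initial state, so we assume $\lambda\le1$ throughout. Reversing time shows that $I_N(t)$ is the probability that the infection started from one vertex survives until time $t$ in the network with reversed itineraries. Reversal exchanges $A$ and $B$, and by stationarity it does not change $R(\eps)$.

\section{Proof of Theorem 1(a): Exponential extinction time}

Divide the vertices by label into three classes of size $\lfloor N/3\rfloor$, called \emph{stars}, \emph{leaves} and \emph{connectors}. Stars use leaves to hold the infection, and connectors to pass it to other stars. The positive constants $c,c_i,C$ depend only on $\lambda$ and the law of the itineraries, and $c,C$ may change from line to line.

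Call a leaf \emph{steady} on an interval if there it has no update, no recovery, $W\ge\delta$ and $V\le1/\delta$. Choose $\delta\in(0,1)$ so small that a leaf is steady on $[0,2\delta]$ with positive probability, and that with positive probability $W_0\ge\delta$ and either $\U\ne\emptyset$ or $V_0\ge\delta$. By a binomial bound applied to the intervals $[k\delta,(k+2)\delta]$, it holds exponentially long that every interval of length $\delta$ has at least $cN$ steady leaves. We condition on the itineraries and recoveries of the leaves, and assume this property at all times considered.

\subsection{Holding the infection at one star}

For a star $x$, write $(x,s)\to(x,t)$ if there is an infection path between these points using only $x$ and leaves. Under our conditioning such events are independent for different stars. In this subsection we also condition on the itinerary of $x$.

\begin{lemma}\label{piece}
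Let $(s,t)$ lie in one epoch of $x$, with parameters $W\le N$ and $V$. Put $\ell=t-s$ and $a=\min\{\ell,1/(1+V)\}$. Then
$$\P\big((x,s)\not\to(x,t)\big)\le\min\Big\{\ell,\ \frac C{Wa}+C\ell e^{-cWa^2}\Big\}.$$
\end{lemma}

\begin{proof}
The bound $\ell$ holds because failure requires a recovery. Cut the interval into $n\ge3$ blocks of equal length $b\in[\delta a/4,\delta a/2]$, and let $n_i$ be the number of recoveries of $x$ in block $i$. Let $G_i$ count the leaves that are steady and joined to $x$ throughout blocks $i$ and $i+1$. A steady leaf has this property with probability at least $e^{-2}\delta W/N$. Hence $\E e^{-\theta G_i}\le e^{-c\theta W}$ for $\theta\in[0,1]$.

We define sets $I_i$ of times in block $i$ at which $x$ is reached from $(x,s)$. Let $I_1=[s,s+\sigma)$, where $\sigma$ is the minimum of $b$ and the time until the first recovery. Given $I_i$, consider those of the $G_i$ leaves that receive an arrow from $x$ during $I_i$, and let $Y_i$ be their number. Let $I_{i+1}$ consist of the times in block $i+1$ that are linked by a stretch without recoveries either to $I_i$, or to an arrow sent to $x$ by one of these leaves in block $i+1$.

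Condition on the edges and the recoveries. Given the past, $Y_i$ is binomial with parameters $G_i$ and $1-e^{-\lambda|I_i|}$. So for $\theta\le1$ the conditional mean of $e^{-\theta Y_i}$ is at most $\exp(-\theta\lambda G_i|I_i|/4)$. Given $Y_i$, the quantity $b-|I_{i+1}|$ is dominated by a sum of $n_{i+1}+1$ independent exponential variables of rate $\lambda Y_i$. It therefore exceeds $b/2$ with probability at most $2^{n_{i+1}+1}e^{-\lambda Y_ib/4}$. Averaging over $Y_i$ and then over the edges, we obtain, given the recoveries and for $y\le b$,
\begin{equation}\label{block}
\P\big(|I_i|\ge y,\ |I_{i+1}|<b/2\big)\le2^{n_{i+1}+1}e^{-cWby}.
\end{equation}

If $(x,s)\not\to(x,t)$, then one of three things happens.
\begin{itemize}
\item We have $\sigma<b$ and $|I_2|<b/2$. By~\eqref{block} with $y=\sigma$, this has probability at most $C\int_0^be^{-cWb\sigma}d\sigma\le C/(Wb)$.
\item For some $i$ we have $|I_i|\ge b/2$ and $|I_{i+1}|<b/2$. This requires $n_i+n_{i+1}\ge1$, and $\E[2^{n_{i+1}+1};n_i+n_{i+1}\ge1]\le Cb$. By~\eqref{block}, the total probability is at most $C\ell e^{-cWb^2}$.
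\item We have $|I_{n-1}|\ge b/2$, the last recovery occurs in block $n$, at time $t-\sigma'$ say, and none of the $Y_{n-1}$ leaves sends an arrow to $x$ afterwards. The same averaging bounds the probability by $\int_0^be^{-cWb\sigma'}d\sigma'\le C/(Wb)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{hold}
There are $\eps,r>0$ such that $\P((x,s)\to(x,t))\ge\frac1{15}$ whenever $H_\eps(s,t)\le r$ and $W\le N$ on $[s,t]$.
\end{lemma}

\begin{proof}
Take $c$ and $C\ge1$ from Lemma~\ref{piece} and let $\eps=\min\{c,1\}$. The updates cut $[s,t]$ into complete epochs and at most two other pieces, and the crossings of these are independent. A piece with $\ell\le1$ is crossed with probability at least $1/e$.

Consider a complete epoch, or a piece with $\ell>1$. Let $p$ be its failure probability and $\hat H$ its hazard. On it $A,B\le a$, so $\hat H\ge\ell e^{-\eps Wa^2}$. If $Wa^2\le4C$, then $p\le\ell\le e^{4C}\hat H$. Otherwise $p\le C/(Wa)+C\hat H$, and $C/(Wa)\le\frac14$. For a complete epoch we have in this second case also
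$$\hat H\ge\int_0^{1/(Wa)}e^{-\eps Wau}\,du\ge\frac1{eWa}.$$
So every complete epoch has $p\le C'\hat H$, for a constant $C'$. For small $r$, all complete epochs are crossed with probability at least $\frac12$, and each other piece with probability at least $1/e$. Finally, $\frac12e^{-2}\ge\frac1{15}$.
\end{proof}

We keep these values of $\eps$ and $r$ for the rest of the section.

\subsection{Transmission through connectors}

Cut time into cells $\Delta_i=[i\zeta,(i+1)\zeta)$, where $\zeta\le\min\{1,r/4\}$. A connector is \emph{available at step $i$} if it has $W\ge\delta$ and no recovery on $\Delta_i\cup\Delta_{i+1}$, and if it either updates in $\Delta_{i-1}$ or has $V\ge\delta$ throughout $\Delta_{i-1}$. By the choice of $\delta$ we can fix $\zeta$ so small that this has positive probability.

For a star $x$, put $M_x(i)=\int_{\Delta_i}W^x_t\,dt$. Split $\Delta_i$ at a time $s_x(i)$ into an \emph{early} and a \emph{late} part, each carrying half of this integral. For large numbers $J$ and $K$ define
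$$\chi=\sum_{j=0}^J\E\Big[M(0)M(j);\ H_\eps(0,(j+1)\zeta)\le r,\ W\le K\text{ on }\Delta_0\cup\dots\cup\Delta_j\Big].$$
As $J,K\to\infty$, the limit of $\chi$ is at least $\zeta Q(r/2)$, which is infinite by Lemma~\ref{doubling}. From now on $N\ge K$.

For $k\le i$, say that $x$ \emph{carries from $k$ to $i$} if $W^x\le K$ on $\Delta_k\cup\dots\cup\Delta_i$, if $x$ has no recovery in the early part of $\Delta_k$ or the late part of $\Delta_i$, and if $(x,s_x(k))\to(x,s_x(i))$. Lemma~\ref{hold} and stationarity give
\begin{equation}\label{carry}
\sum_{k=i-J}^i\E\big[M_x(k)M_x(i);\ x\text{ carries from $k$ to }i\big]\ge c\chi.
\end{equation}

Let $y$ be a connector available at step $i$. Say that $x$ \emph{feeds} $y$ at step $i$ if the pair is refreshed in $\Delta_{i-1}$ and there is an arrow from $x$ to $y$ along an edge in the late part of $\Delta_i$. Say that $y$ \emph{feeds} $x$ at step $i$ if the pair is refreshed in $\Delta_{i-1}$ and there is an arrow from $y$ to $x$ along an edge in the early part of $\Delta_{i+1}$. Given the itineraries, and provided $W^x\le K$ on the cell concerned, these events have probability at least
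\begin{equation}\label{feed}
cM_x(i)/N\qquad\text{and}\qquad cM_x(i+1)/N,
\end{equation}
respectively. Indeed, the refresh has probability at least $1-e^{-\delta\zeta}$. Given all refresh times, the relevant part of the cell falls into periods $P$, and each of them independently contains an edge with a suitable arrow with probability at least $\lambda\delta W^x|P|/(2N)$.

Because of the refresh, a feeding event at step $i$ involves only the variables of the pair that belong to $\Delta_{i-1}\cup\Delta_i\cup\Delta_{i+1}$. Split the stars into halves $\mathcal S_0,\mathcal S_1$, and the connectors into six equal classes $\mathcal C_{k,\sigma}$ with $k\in\mathbb Z/3\mathbb Z$ and $\sigma\in\{0,1\}$. We use $\mathcal C_{k,\sigma}$ only at steps $i\equiv k$, to be fed by $\mathcal S_\sigma$ and to feed $\mathcal S_{1-\sigma}$. Given all itineraries and recoveries, the feeding events that we use are then independent of each other and of the edges and arrows between stars and leaves.

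\subsection{Discrete infection process}

We go through the steps in order. Step $i$ \emph{succeeds} if, for both $\sigma$, we find $\lceil\rho N\rceil$ available connectors in $\mathcal C_{i,\sigma}$ that are infected throughout $\Delta_{i+1}$. Here $\rho$ is chosen small after $J$ and $K$. Below, \emph{very likely} means with probability at least $1-e^{-c'N}$, where $c'>0$ may depend on $J,K,\rho$. Steps $0,\dots,J$ very likely succeed, since we can use available connectors that have no recovery before time $(J+2)\zeta$.

If step $k-1$ succeeds, then by~\eqref{feed} each star with $W^x\le K$ on $\Delta_k$ is fed by one of the connectors found, independently, with conditional probability at least $c_1\rho M_x(k)$. We can therefore introduce independent uniform variables $U_x(k)$, independent also of the itineraries, the recoveries and the variables between stars and leaves, such that in this situation $x$ is fed whenever $U_x(k)\le c_1\rho M_x(k)$. Put
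$$P_i^\sigma=\sum_{x\in\mathcal S_\sigma}M_x(i)\,\one\big\{\exists k\in[i-J,i]\colon x\text{ carries from $k$ to $i$ and }U_x(k)\le c_1\rho M_x(k)\big\}.$$
If steps $i-J-1,\dots,i-1$ succeed, then all stars counted here are infected throughout the late part of $\Delta_i$. Given only the leaves, the summands are independent and bounded by $K$. If $c_1\rho(J+1)K\le1$, then by~\eqref{carry} their mean is at least $c\rho\chi$. By Hoeffding's inequality, very likely $P_i^\sigma\ge c_2\rho\chi N$. Also, very likely at least $cN$ connectors in $\mathcal C_{i,\sigma}$ are available.

On these events,~\eqref{feed} shows that each available connector is fed by an infected star, independently, with probability at least $1-e^{-c\rho\chi}$. For small $\rho$ the expected number of connectors fed in this way is at least $c_3\rho\chi N$, where $c_3$ does not depend on $J,K,\rho$. Choose $J$ and $K$ so that $c_3\chi\ge3$, and then choose $\rho$. A binomial bound shows that the probability of a first failure at step $i$ is exponentially small in $N$, uniformly in $i$. A union bound over the steps completes the proof of (a).

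\section{Proof of Theorem 1(b): Subexponential extinction time}

Fix $\eps$ with $R(\eps)<\infty$. We show that the infection dies out on the local limit of the network, and then transfer this to finite $N$.

\subsection{The limiting tree}

For two itineraries $\omega,\omega'$, let $\Pi(\omega,\omega')$ be the random partition of $\R$ by the refresh times of a pair with these itineraries. Give the root a random itinerary. Recursively, the children of a vertex with itinerary $\omega$ form a Poisson process of pairs $(I,\omega')$, with intensity $\Lambda_\omega$ defined by
$$\int F\,d\Lambda_\omega=\E\Big[\sum_{I\in\Pi(\omega,\omega')}W_IW'_I\,F(I,\omega')\,\Big|\,\omega\Big].$$
On the right, $\omega'$ is an independent itinerary and $W_I,W'_I$ are the two weights on $I$. The child has itinerary $\omega'$ and is joined to its parent only during the interval $I$, which we call their \emph{contact}. Arrows point \emph{down} to the child or \emph{up} to the parent.

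Contacts in different epochs of the parent are independent. The contacts containing a given time $t$ satisfy
\begin{equation}\label{sizebias}
\int\one\{t\in I\}F(\omega')\,\Lambda_\omega(dI,d\omega')=W_t\,\E[W'_tF(\omega')].
\end{equation}
Such a contact extends on either side of $t$ for an independent exponential time of rate $V_t+V'_t$, unless one of the two vertices updates earlier.

\begin{proposition}\label{tree}
For sufficiently small $\lambda$, the infection started from the root at time zero almost surely reaches only finitely many vertices.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Short and long epochs}

For an epoch with parameters $W,V$, length $L$ and total hazard $\hat H$, put
$$S=S(W,V)=\exp\Big(\frac{\eps W}{2(1+V)^2}\Big),\qquad\mu=W\min\{L,2S\}.$$
The epoch is \emph{long} if $L>2S$, and \emph{short} otherwise. Let $g=1$ for a long epoch and $g=\min\{1,\hat H\}$ for a short one. At distance at least one from the ends of an epoch we have $h_\eps=S^{-2}$. So a subinterval of length at most $2S$ has hazard at most $4$.

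Number the epochs so that epoch $0$ contains time zero, and let
$$D_n=\sum_{k\ge n}\mu_k\exp\big(-\tfrac1{11}(g_n+\dots+g_{k-1})\big),$$
with $D_1=0$ if there are no updates. The quantity $D_n$ will bound the output of a vertex that enters its $n$th epoch infected.

\begin{lemma}\label{theta}
$\Theta:=\E\big[(1+W_0)\mu_0+\mu_0D_1/L_0\big]<\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{doubling}, $Q(4)<\infty$. Given the sequence of epochs, time zero is uniformly distributed in its epoch if this is bounded. Hence $Q(4)\ge\frac14\E[W_0\mu_0]$. Moreover $\mu_0\le W_0\mu_0+2e^{\eps/2}$.

For the last term, list the epochs contained in $[0,T]$. Group them according to the integer part of the cumulative sum of $g$, up to and including the epoch itself. Let $M_i$ be the sum of $\mu$ over group $i$. If epochs $n<k$ belong to groups $i\le j$, then $g_{n+1}+\dots+g_{k-1}\ge j-i-2$. So, for an absolute constant $C$,
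$$\sum_{n<k}\mu_n\mu_k\,e^{-(g_{n+1}+\dots+g_{k-1})/11}\le C\sum_iM_i^2.$$
Within a group, the epochs after the first have values of $g$ that sum to less than one. They are thus short, with total hazard less than one. Hence $M_i$ is the integral of $W$ over at most two intervals of hazard at most $4$, and all these intervals are disjoint. By~\eqref{squares}, $\sum_iM_i^2\le4\mathcal Q_T(4)$. Take expectations and divide by $T$. Stationarity and Fatou's lemma give $\E[\mu_0D_1/L_0]\le4CQ(4)$.
\end{proof}

\begin{lemma}\label{short}
Let $\lambda\le\eps/(8m)$. If the root is infected at the start of a short epoch, it is infected at the end with probability at most $e^{-g/11}$.
\end{lemma}

\begin{proof}
Let the epoch be $[0,L)$, and suppose that the first recovery occurs at $t\le\min\{1,L\}$. The root stays healthy afterwards, unless some contact has a downward arrow before $t$ and an upward arrow after $t$. By~\eqref{sizebias} the number of such contacts is Poisson, with mean at most
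$$mW\cdot\lambda\min\{t,1/V\}\cdot\min\{1,L-t,1/V\}\le4\lambda mWA_tB_t\le\tfrac\eps2WA_tB_t.$$
So the root ends the epoch healthy with probability at least $q/e$, where $q=\int_0^{\min\{1,L\}}h_{\eps/2}(t)\,dt$. If $L\le1$, then $\hat H\le q$. If $L>1$, then $q\ge1/S$, and by the symmetry of the epoch $\hat H\le2q+LS^{-2}\le4q$. As $4e<11$, the claim follows.
\end{proof}

\subsection{A reversible process for long epochs}\label{rev}

Cut the tree at a finite depth $n$, and suppose that the root is infected at a time $t_0$ in a long epoch. We follow the infection in the subtrees attached during this epoch.

Call an epoch \emph{calm} if it is long and has $V<1$. Call a contact \emph{calm} if it lies in calm epochs of both its vertices. The \emph{colony} is defined recursively. It contains the root, considered in the given epoch. If a colony vertex has a calm contact with a child during the epoch considered, the child belongs to the colony and is considered in the epoch containing that contact. All other contacts of colony vertices with children during these epochs are \emph{transient}.

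We extend the contacts of each colony vertex with its children to the whole time axis, as if its epoch never began or ended. They then form a stationary Poisson process whose law depends only on the parameters $(w,v)$ of that epoch. The true contacts are its traces on the true epoch.

\medskip\noindent\emph{Transient contacts.}
The \emph{delay} of a transient contact at time $t$ is the time remaining until its last upward arrow, or zero if there is none. Let $w\beta_v(du)$ be the intensity of the delays among transient contacts containing $t$, and put $b(v)=\int u\,\beta_v(du)$. If $v\ge1$, then $b(v)\le m\int_0^\infty\lambda ue^{-vu}du\le m/v^2$. If $v<1$, then either the child has refresh rate at least one and the mean delay is at most one, or the child is in a short epoch and the delay is at most the length of that epoch. So $b(v)\le m+\E\mu_0$. In both cases
\begin{equation}\label{delay}
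b(v)\le4(m+\Theta)/(1+v)^2.
\end{equation}

\noindent\emph{Calm contacts.}
The \emph{type} $\phi$ of a calm contact records its length $\ell$, the parameters $w',v',L'$ of the child's epoch, and the value $D'$ of $D$ for the child's next epoch. It also records whether the contact is \emph{interior}, that is, touches neither end of the child's epoch. Let $w\pi_v(d\phi)$ be the intensity of types among calm contacts containing a fixed time. Thus $\pi_v=0$ for $v\ge1$. Put $\sigma=L'-\ell$ for interior contacts and $\sigma=\ell$ otherwise, and define
$$f(\phi)=1+w'+D'/\sigma,$$
where the last term is zero if $L'=\infty$. We claim that
\begin{equation}\label{fS}
\int f(\phi)\,S(w',v')\,\pi_v(d\phi)\le2\Theta.
\end{equation}
By~\eqref{sizebias}, the terms $1+w'$ contribute at most $\frac12\E[(1+W_0)\mu_0]$. For the last term, consider the partition of a bounded epoch by a Poisson process of rate $q=v+v'$. At most two of its intervals are not interior, and they have $\ell/\sigma=1$. Interior intervals of length $\ell$ have intensity $q^2e^{-q\ell}(L'-\ell)\,d\ell$, so the sum of $\ell/\sigma$ over them has mean at most one. Hence $1/\sigma$ has mean at most $3/L'$ for the interval containing a uniform time. The last term thus contributes at most $\frac32\E[\mu_0D_1/L_0]$, which proves~\eqref{fS}.

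We now enlarge the calm contacts. A contact $[\alpha,\alpha+\ell)$ with $\ell<\infty$ is replaced by the interval that starts at $\alpha-U\ell$ and has length $E\ell$. Here $U$ is uniform on $(0,1)$ and $E$ is a standard exponential variable conditioned on $E\ge2$, both independent of all else. The new interval contains the old one, and the contact keeps its type. We add independent fictitious contacts, with their own subtrees, so that the intensity of each type is multiplied by $e^2$ and $E$ becomes an unconditioned exponential variable. The enlargement has two consequences.
\begin{itemize}
\item[(E1)] The calm contacts of a vertex form a stationary birth and death process. They are present with intensity $e^2w\pi_v(d\phi)$, each dies at rate $1/\ell$, and the total birth rate is at most $3e^2mw$.
\item[(E2)] Given the enlarged contacts and their types, the true end of a child's bounded epoch has a density bounded by $1/\sigma$.
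\end{itemize}
For (E2), note that the starting points are homogeneous Poisson, so that shifting them keeps the marks independent of the positions. An interior contact of given type is uniformly placed in its epoch, with a range of length $L'-\ell$. For the other contacts the variable $U$ gives the bound.

\medskip\noindent\emph{Active vertices.}
At time $t_0$ only the root is \emph{active}. The following rules then apply.
\begin{enumerate}
\item[(1)] A downward arrow from an active vertex along an enlarged calm contact activates the child.
\item[(2)] The first downward arrow sent along a transient contact while the parent is active attaches a \emph{block} to the parent. The block lasts at least as long as the delay of the contact.
\item[(3)] An active vertex becomes inactive at a recovery only if it has no block and no active child.
\item[(4)] While a vertex is active, the clock measuring the lifetime of the contact with its parent is stopped. When this contact dies, the vertex and its descendants are deleted.
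\end{enumerate}
We stop at the time $t_0+\xi$ when the root becomes inactive.

The active vertices form a rooted subtree. It contains every colony vertex that is infected during its true epoch. Indeed, a colony vertex can be infected in three ways. If it is infected by its parent, rule (1) applies, since calm contacts have only been lengthened. If it is infected by a colony child, that child is active and hence so is the vertex. If it is infected along a transient contact, then it has earlier sent the infection down this contact, and it still carries the block.

We reveal a transient contact only when rule (2) applies to it, as in the wait-and-see construction of~\cite{JLM1}. Given the past, the unrevealed transient contacts are a Poisson process with at most the original intensity. So blocks with delay $u$ arrive at an active vertex at rate at most $\lambda w\beta_v(du)$. By lengthening blocks and adding fictitious ones, as above, we arrange that blocks of type $u>0$ arrive at rate exactly $\lambda e^2w\beta_v(du)$ and have exponential lifetimes of mean $u$.

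The current tree of calm contacts, with its active subtree and blocks, is now a Markov jump process. It does not explode, because the depth is finite and each vertex produces children and blocks at a finite rate. Its law depends on the root only through $(w,v)$.

\begin{lemma}\label{occupation}
For small $\lambda$, uniformly in $n$ and in the parameters $(w,v)$ of the root, $\E\xi\le S(w,v)$ and
$$\E\int_{t_0}^{t_0+\xi}\sum_{z\ne{\rm root},\ z\text{ active}}f(\phi_z)\,dt\le4\lambda e^2\Theta\,wS(w,v).$$
\end{lemma}

\begin{proof}
Define a measure $\mathfrak m$ on states as follows. Sample the tree of enlarged calm contacts from its stationary law. Sum over all rooted subtrees $\mathcal T$, taken as the active set, with weight $\lambda^{|\mathcal T|-1}$. At each $z\in\mathcal T$ of depth less than $n$ attach blocks according to $\sum_{k\ge0}\nu_z^{\otimes k}/k!$, where $\nu_z(du)=\lambda e^2w_z\,u\,\beta_{v_z}(du)$.

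This measure satisfies detailed balance. Activation has rate $\lambda$ and multiplies the weight by $\lambda$, while its reverse has rate one. Blocks of type $u$ arrive at rate $\nu_z(du)/u$ and leave at rate $1/u$. Finally, a contact is born with an inactive stationary subtree, and by rule (4) it can die only when its subtree is inactive. These two transitions balance by (E1) and the Mecke formula.

The initial law $\mathfrak n_0$ is the restriction of $\mathfrak m$ to states in which only the root is active and there are no blocks. The process is stopped at rate one from exactly these states. Let $q$ be the jump kernel and $\bar q$ the total rate, including stopping. Detailed balance gives $\mathfrak n_0+\mathfrak mq=\bar q\,\mathfrak m$. If $\mathfrak n_j$ is the sub-probability law of the $j$th state visited, then induction on $k$ gives $\sum_{j\le k}\mathfrak n_j\le\bar q\,\mathfrak m$. So the expected occupation measure $\sum_j\mathfrak n_j/\bar q$ is at most $\mathfrak m$.

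Let $Z_n(w,v)$ be the total mass of $\mathfrak m$, and $Y_n(w,v)$ the integral of $\sum_{z\ne{\rm root},\,z\in\mathcal T}f(\phi_z)$. Then $Z_0=1$ and $Y_0=0$. The exponential formula and the Mecke formula for the children of the root give
$$Z_n=\exp\Big(\lambda e^2w\Big[b(v)+\int Z_{n-1}\,d\pi_v\Big]\Big),\qquad
Y_n=\lambda e^2wZ_n\int(fZ_{n-1}+Y_{n-1})\,d\pi_v.$$
Suppose that $Z_{n-1}\le S$. By~\eqref{delay} and~\eqref{fS}, and since $\pi_v=0$ for $v\ge1$, the square bracket is at most $(4m+12\Theta)/(1+v)^2$. So $Z_n\le S$ for small $\lambda$. Suppose also that $Y_{n-1}\le4\lambda e^2\Theta wS$. By~\eqref{fS} the last integral is at most $2\Theta+8\lambda e^2\Theta^2$, which is at most $4\Theta$ for small $\lambda$. This completes the induction.
\end{proof}

In particular, a root that enters a long epoch infected is infected at its end with probability at most $\P(\xi\ge L)\le S/L\le\frac12$. So the conclusion of Lemma~\ref{short} holds for long epochs as well.

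\subsection{Proof of Proposition~\ref{tree}}

On the tree cut at depth $n$, infect the root at time $t$. If its epoch at that time is short, keep it infected until the end of that epoch. Let $\Xi_n(t)$ be the number of vertices ever infected. Choose $\gamma\in(0,1]$ with $\gamma\Theta\le m$. For small $\lambda$ we prove two statements by induction on $n$.
\begin{itemize}
\item[(A$_n$)] $\E[W_0\Xi_n(0)]\le2m$.
\item[(B$_n$)] Given any itinerary of the root and any $t$, the expected number of vertices infected in the subtrees attached during the epoch containing $t$ is at most $\gamma\mu$.
\end{itemize}

Different epochs use independent contacts, and the infection passes through an epoch with probability at most $e^{-g/11}$. So (B$_n$) implies
\begin{itemize}
\item[(C$_n$)] A root that is infected at the start of its epoch $k$ infects on average at most $\gamma D_k$ further vertices.
\end{itemize}

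Next we deduce (A$_n$). Let $p$ be the probability, given its itinerary, that the root is infected at the end of epoch $0$. Then
$$\E[W_0\Xi_n(0)]\le m+\gamma\E[W_0\mu_0]+\gamma\E[W_0\,p\,D_1].$$
If epoch $0$ is short, then $W_0p\le\mu_0/L_0$. If it is long and bounded, then $p$ is at most the probability that $\xi$ exceeds the remaining length. Given the sequence of epochs, this length is uniform on $(0,L_0)$. So $W_0p$ has conditional mean at most $W_0S/L_0\le\mu_0/L_0$. The right-hand side is therefore at most $m+\gamma\Theta\le2m$.

Statement (B$_0$) is trivial. Assume that all three statements hold for depths less than $n$. We prove (B$_n$).

Suppose first that the epoch is short. A vertex infected in the subtree of a child is reached by a path inside this subtree, starting from a downward arrow on the contact. Sum over all downward arrows in the epoch. By~\eqref{sizebias}, stationarity and (A$_{n-1}$), the expected number is at most $2m\lambda WL=2m\lambda\mu$.

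Suppose now that the epoch is long, and use the process of Section~\ref{rev}. There are three kinds of infected vertices.

\emph{Colony vertices.} Their number, excluding the root, is at most the number of activations. This equals the number of deactivations of vertices other than the root. An active vertex is deactivated at rate at most one, so the mean is at most $\E\int\sum_{z\ne{\rm root}}1\,dt$. Here and below, sums run over active vertices.

\emph{Vertices below transient contacts.} Suppose that such a contact is revealed at time $t$, and let $j<n$ be the depth of the child's subtree. If the child is in a short epoch, then the variable $\Xi_j(t)$ of the child accounts for all later arrows on the contact. Otherwise the contact is refreshed at rate at least one, and we add $\Xi_j(s)$ for each later downward arrow at time $s$. By~\eqref{sizebias} and (A$_j$), the integral of this bound over the contacts containing $t$ is at most $2mw_z(1+\lambda\int_0^\infty e^{-u}du)\le4mw_z$, where $z$ is the parent. So the total mean is at most $4\lambda m\,\E\int\sum_zw_z\,dt$.

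\emph{Vertices infected by a colony vertex $z\ne{\rm root}$ in its later epochs.} Such infections require that $z$ is active at the true end of its epoch. They use independent contacts, so by (C$_j$) for some $j<n$ their conditional mean number is at most $D'_z$. The activity process depends on the calm contacts only through their enlargements and types. By (E2), the total mean is therefore at most $\E\int\sum_{z\ne{\rm root}}D'_z/\sigma_z\,dt$.

By Lemma~\ref{occupation}, the three contributions add up to at most $C\lambda WS\le C\lambda\mu$, where $C$ depends only on $m$ and $\Theta$. So (B$_n$) holds for all $\lambda$ below a bound that does not depend on $n$.

Letting $n\to\infty$ in (A$_n$) proves the proposition on the event $W_0>0$. By stationarity, the same conclusion holds for all rational starting times at which the weight is positive. If $W_0=0$, the root is isolated until its weight becomes positive. Any infection it then still carries is contained in the infection started from it at a slightly later rational time. \qed

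\subsection{Back to the finite network}

Apply Proposition~\ref{tree} to the reversed itineraries. On every finite subtree the infection dies out almost surely, so it dies out on the tree.

Fix $T$ and $n$. Explore the finite network from vertex $1$ to depth $n$, using only edge periods that carry an arrow in $[0,T]$. For two given itineraries, the expected number of such periods is at most $\frac{2\lambda}N\int_0^TW_tW'_t\,dt$, which is integrable in the second itinerary. The probability of two or more periods is $O(N^{-2})$. By dominated convergence, $N$ times the distribution of the period and itinerary contributed by a new vertex converges in total variation to the corresponding part of $\Lambda_\omega$. The number of explored vertices is tight. So cycles have vanishing probability, and conditioning on the absence of edges to explored vertices has vanishing effect. Hence the explored network converges in total variation to the corresponding part of the tree; compare~\cite{DJ} for the Markovian case.

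By duality, $\limsup_NI_N(T)$ is at most the probability that the infection on the tree survives until time $T$ or reaches depth $n$. Letting $n\to\infty$ and then $T\to\infty$ proves the first claim of (b).

For the second claim we adapt an argument of Jahnel, L\"uchtrath and M\"onch~\cite{JLM} for static graphs. Let $d_x$ be the integral of the degree of $x$ over $[T,T+1]$. Given the itinerary of $x$, it is a sum of independent terms in $[0,1]$ with total mean at most $m\int_T^{T+1}W^x_t\,dt$. So the variables $d_x$ are uniformly integrable, in $N$ and in $T$. Let $Y$ be the sum of $1+\lambda d_x$ over the vertices infected at time $T$. For any $\delta>0$, the first claim lets us fix $T$ with $\E Y\le\delta N$ for large $N$.

Given the evolving network $G$ and the state at time $T$, the probability that all infected vertices recover in $[T,T+1]$ and send no arrow along an edge is at least $e^{-Y}$. By Jensen's inequality, $\P(\Tex\le T+1\mid G)\ge\exp(-\E[Y\mid G])$.

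Fix $c>0$, and restart from the fully infected state at the beginning of each of $\lceil e^{cN}\rceil$ consecutive intervals of length $T+1$. These trials are independent given $G$, and one success implies extinction of the original process. By stationarity and Markov's inequality, with probability at least $1-2\delta/c$ the average of $\E[Y\mid G]$ over the trials is at most $cN/2$. By convexity, the conditional success probabilities then sum to at least $e^{cN/2}$. Hence
$$\limsup_{N\to\infty}\P\big(\Tex>(T+1)\lceil e^{cN}\rceil\big)\le2\delta/c.$$
As $c$ and $\delta$ are arbitrary, the proof of Theorem~\ref{main} is complete.

\section{Proof of Proposition 1: Superpolynomial extinction time}

We build a network in which a few periodic vertices happen to be synchronised and pass the infection back and forth. Take $V=0$. For $k\ge k_0$, with $k_0$ large, put $d=2^{k/4}$ and $\ell=k^2$. With probability $d^{-3}k^{-6}$ an itinerary has \emph{class $k$}. It is then periodic with period $2d$ and uniform phase, and a period consists of four epochs whose lengths and weights are
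$$(\ell,\,d^2),\qquad(d-\ell,\,d),\qquad(\ell,\,d^2),\qquad(d-\ell,\,0).$$
With the remaining probability it has weight one and no updates. The integral of $W$ over a period is at most $3\ell d^2$, and the last epoch has hazard larger than one. So class $k$ contributes at most $d^{-3}k^{-6}(3\ell d^2)^2/(2d)\le5k^{-2}$ to $Q(1)$. It follows that $m<\infty$ and, by Lemma~\ref{doubling}, that $R(\eps)<\infty$ for all $\eps$.

Given $N$, choose $k$ with $2^{k-1}<N\le2^k$. Any two vertices of weight $d^2$ are then joined. We use the stars and leaves of Section~5, and fix an even integer $g$. The expected number of stars of class $k$ has order $dk^{-6}$. For each integer $0\le j\le d-1$, the probability that both $[j,j+1)$ and $[j+d,j+d+1)$ contain the phases of $g$ such stars is at least $c_gk^{-12g}$, with $c_g>0$. Multinomial counts are negatively associated, so with probability tending to one this happens for some $j$. Condition on such itineraries and put $t_i=j+1+id$.

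We have two groups of $g$ stars, all of weight $d^2$ on each interval $[t_i,t_i+\ell-1]$. One group has weight at least $d$ throughout $[t_i,t_{i+1}+\ell-1]$. Its members are the \emph{receivers} of round $i$ and the \emph{senders} of round $i+1$, and the two groups alternate in these roles. For $s<t$ in this interval and a star $x$ of this group, Lemma~\ref{piece} gives
$$\P\big((x,s)\not\to(x,t)\big)\le Cd^{-1/3}\le q:=N^{-1/13}$$
for large $N$. Here we use the first bound of the lemma for pieces shorter than $d^{-1/3}$ and the second bound for the others.

Call a sender $x$ \emph{reliable} in round $i$ if $(x,t_i)\to(x,t)$ for at least half of the times $t\in[t_i,t_i+\ell-1]$. By Markov's inequality this fails with probability at most $2q$, independently for different senders. Given that $x$ is reliable, each receiver $y$ gets an arrow from $x$ at such a time, except with probability $e^{-\lambda(\ell-1)/2}\le q$. From the first such arrow there is a path to $(y,t_{i+1})$, except with probability $q$. These events are independent for different receivers.

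So, except with probability $(g+1)2^g(2q)^{g/2}$, more than half of the senders are reliable and each reliable sender reaches more than half of the receivers. In that case, if more than half of the senders are infected at time $t_i$, the same holds at time $t_{i+1}$. It holds at time $t_0$ with probability tending to one, since $t_{-1}\le0$. A union bound shows that, with probability tending to one, the infection survives $N^{g/30}$ rounds. As $g$ is arbitrary, Proposition~\ref{sync} follows. \qed

\end{document}
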